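\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dm}{{\rm dm}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\allowdisplaybreaks

\title{The rank moments of unimodal sequences via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Jennings-Shaffer, and Mahlburg found asymptotic formulas for all moments of the rank of unimodal, Durfee unimodal, and semi-strict unimodal sequences. We give a short new proof of these formulas. It compares power series coefficient by coefficient, and its only asymptotic input is the classical count of pairs of partitions and of overpartitions. It needs no partial theta identities, no results on crank moments, and no Euler--Maclaurin expansions.
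\end{abstract}

\maketitle

\section{Introduction and statement of results}

The asymptotic enumeration of unimodal sequences goes back to Auluck and Wright \cite{Wri71}, and many variants are treated in \cite{BM}. The rank of such a sequence measures how far its peak is from the center. Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} determined the growth of its moments for three families, and deduced limiting distributions. In this article we show that their main theorem follows from elementary inequalities.

A {\it unimodal sequence} of size $n$ consists of positive integers
\begin{equation}\label{E:def}
a_1\le\dots\le a_r\le\overline{c}\ge b_s\ge\dots\ge b_1
\end{equation}
that add up to $n$. The position of the {\it peak} $c$ is part of the data, and the {\it rank} is $s-r$. We allow the empty sequence, with peak and rank $0$. If $u(m,n)$ counts the sequences of size $n$ and rank $m$, then sorting by the peak gives
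\[
U(\zeta;q):=\sum_{m,n}u(m,n)\zeta^mq^n=\sum_{c\ge0}\frac{q^c}{(\zeta q,\zeta^{-1}q)_c}.
\]
Here $(a)_c:=\prod_{j=0}^{c-1}(1-aq^j)$ and $(a,b)_c:=(a)_c(b)_c$ for $c\in\N_0\cup\{\infty\}$.

The second family is due to Kim and Lovejoy \cite{KL}. The sequence \eqref{E:def} is a {\it Durfee unimodal sequence} if every $b_j$ is at most $c-d$, where $d$ is the side of the Durfee square of the partition formed by the $a_j$.\footnote{The condition is misprinted as a bound on $s$ in \cite{BJM}. The generating function used there is \eqref{E:V}, which belongs to the condition stated here.} The corresponding counts $v(m,n)$ satisfy
\begin{equation}\label{E:V}
V(\zeta;q):=\sum_{m,n}v(m,n)\zeta^mq^n=\sum_{c\ge0}\frac{\left(q^{c+1}\right)_c\,q^c}{(\zeta q,\zeta^{-1}q)_c};
\end{equation}
the short derivation is recalled at the end of Section \ref{S:Durfee}.

Finally, a non-empty sequence \eqref{E:def} is {\it semi-strict} if
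\[
a_1<\dots<a_r<c>b_s\ge\dots\ge b_1.
\]
We write $\mathcal{DM}(n)$ for the set of these of size $n$, and $\dm(m,n)$ for the number having rank $m$. The moments of the three ranks are
\[
u_k(n):=\sum_{m\in\Z}m^ku(m,n),\quad v_k(n):=\sum_{m\in\Z}m^kv(m,n),\quad \dm_k(n):=\sum_{m\in\Z}m^k\dm(m,n),
\]
and we drop the subscript if $k=0$. Since $U$ and $V$ are invariant under $\zeta\mapsto\zeta^{-1}$, their odd moments vanish. The result that we reprove is Theorem 1.1 of \cite{BJM}, in which $B_\ell(x)$ is the Bernoulli polynomial of degree $\ell$.

\begin{theorem}\label{T:main}
For each $k\in\N_0$, the following hold as $n\to\infty$.
\begin{enumerate}[leftmargin=*, label={\rm (\arabic*)}]
\item For unimodal sequences,
\[
u_{2k}(n)\sim(-1)^k2^{2k-3}3^{k-\frac34}B_{2k}\left(\frac12\right)n^{k-\frac54}e^{2\pi\sqrt{\frac n3}}.
\]
\item For Durfee unimodal sequences,
\[
v_{2k}(n)\sim(-1)^k2^{2k-2}3^{k-\frac74}B_{2k}\left(\frac12\right)n^{k-\frac54}e^{2\pi\sqrt{\frac n3}}.
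\]
\item For semi-strict unimodal sequences,
\[
\dm_k(n)\sim\frac1{16\pi^k}\log(n)^kn^{\frac k2-1}e^{\pi\sqrt n}.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{BJM} first transforms each generating function by a two-variable identity, which for $U$ and $V$ involves partial theta functions. It then combines the asymptotics of the crank moments with three forms of Euler--Maclaurin summation in complex sectors, and ends with Ingham's Tauberian theorem. Bridges and Bringmann \cite{BB2} later refined parts (1) and (2) to asymptotic series, using false Jacobi forms and the Circle Method.

We obtain main terms only, but we work with the series exactly as they are displayed above. For $\zeta=e^z$, the term with peak $c$ in $U$ or $V$ is its value at $\zeta=1$ times a product that has non-negative coefficients in $z$ and $q$ and increases with $c$. Bounded peaks are negligible, so the moments are squeezed between coefficients of two products of power series, and these are estimated by a simple convolution lemma. This reduces parts (1) and (2) to the case $k=0$, which is a telescoping sum. Part (3) follows from the same lemma and a bijection.

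\begin{remark}
Several of the ingredients have appeared before. For $c=\infty$, the positive expansion \eqref{E:H} below is equivalent to Garvan's multiple sum for the symmetrized crank moments \cite{Gar}; see also \cite{KKL}, where such products are expanded termwise to obtain exact formulas for moments. Bridges and Bringmann \cite{BB1} conditioned on the peak and showed that the small parts produce a logistic law, but they note that their techniques do not reach the rank itself. The comparison of unimodal sequences with pairs of partitions is classical \cite[Section 2.5]{Sta}. Lemma \ref{L:conv} rests on the kind of ratio estimate used by Erd\H{o}s and Lehner \cite{EL}, and is a real-variable relative of the saddle-point scheme of Grabner, Knopfmacher, and Wagner \cite{GKW}.
\end{remark}

Section \ref{S:prelim} contains the convolution lemma and the properties of the product just mentioned. The three parts of Theorem \ref{T:main} are then proved in Sections \ref{S:unimodal}, \ref{S:Durfee}, and \ref{S:semi}.

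\section{Preliminary facts}\label{S:prelim}

For power series we write $F\preceq G$ if $G-F$ has non-negative coefficients, and $[q^n]F$ denotes the coefficient of $q^n$ in $F$. The order $\preceq$ is preserved by addition and by multiplication with a series that is $\succeq0$. Implied constants may depend on $k$.

\subsection{Asymptotic results}

We use the classical formulas for the number of pairs of partitions and the number of overpartitions:
\begin{equation}\label{E:HR}
p_2(n):=[q^n]\frac1{(q)_\infty^2}\sim\frac{e^{2\pi\sqrt{\frac n3}}}{4\cdot3^{\frac34}n^{\frac54}},
\qquad
\overline p(n):=[q^n]\frac{(-q)_\infty}{(q)_\infty}\sim\frac{e^{\pi\sqrt n}}{8n}.
\end{equation}
These analogues of the Hardy--Ramanujan formula are the cases of Meinardus' theorem \cite[Theorem 6.2]{And} with exponents $2,2,2,\dots$ and $2,1,2,1,\dots$. In particular, $p_2(n+1)\sim p_2(n)$ and $\overline p(n+1)\sim\overline p(n)$.

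The next lemma says that multiplying such a series by a positive series of moderate growth multiplies its coefficients by a single value of that series.

\begin{lemma}\label{L:conv}
Let $F(q)=\sum_{n\ge0}f(n)q^n$ satisfy $f(n)\sim Cn^{-\beta}e^{2\sqrt{\gamma n}}$, where $C,\gamma>0$ and $\beta\ge0$. Let $G(q)=\sum_{j\ge0}g(j)q^j\succeq0$ be non-zero and convergent for $|q|<1$, with $G(e^{-t/4})\ll G(e^{-t})$ as $t\to0^+$. Then, as $n\to\infty$,
\[
[q^n]F(q)G(q)\sim f(n)\,G\left(e^{-t_n}\right),\qquad\text{where } t_n:=\sqrt{\frac\gamma n}.
\]
\end{lemma}

The growth condition on $G$ holds whenever $G(e^{-t})$ is asymptotic to a positive multiple of $t^{-a}\log(\frac1t)^b$.

\begin{proof}
Write $t=t_n$ and fix $R>0$. For $0\le j\le n$ we have
\[
2\sqrt{\gamma n}-2\sqrt{\gamma(n-j)}=\frac{2j\sqrt\gamma}{\sqrt n+\sqrt{n-j}}\ge jt,
\]
and for $j\le R/t$ the left side is $jt+o(1)$ uniformly. Hence $f(n-j)/f(n)\sim e^{-jt}$ uniformly for $j\le R/t$. Moreover, for large $n$ and all $0\le j\le n$,
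\[
\frac{|f(n-j)|}{f(n)}\ll\left(\frac{n+1}{n-j+1}\right)^{\beta}e^{-jt}\ll e^{-jt/2}.
\]
Indeed, the fraction in parentheses is at most $2$ if $j\le n/2$, and otherwise it is at most $n+1$ while $jt\ge\frac12\sqrt{\gamma n}$.

Now compare $\sum_{j\le n}g(j)f(n-j)/f(n)$ with $G(e^{-t})=\sum_jg(j)e^{-jt}$. As $g(j)\ge0$, the terms with $j\le R/t$ agree up to an error $o(G(e^{-t}))$. In either sum the other terms contribute
\[
\ll\sum_{j>R/t}g(j)e^{-jt/2}\le e^{-R/4}G\left(e^{-t/4}\right)\ll e^{-R/4}G\left(e^{-t}\right),
\]
with constants independent of $R$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{A truncated crank product}

Since
\[
(1-e^zq^j)(1-e^{-z}q^j)=(1-q^j)^2-(2\cosh z-2)q^j,
\]
we have, for $c\in\N_0\cup\{\infty\}$,
\begin{equation}\label{E:H}
\frac{(q)_c^2}{(e^zq,e^{-z}q)_c}=\prod_{j=1}^c\left(1-\frac{(2\cosh z-2)q^j}{(1-q^j)^2}\right)^{-1}=:\sum_{k\ge0}H_{k,c}(q)\frac{z^{2k}}{(2k)!}.
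\end{equation}
Each factor is $1$ plus a series in $z$ and $q$ with non-negative coefficients. Therefore
\begin{equation}\label{E:mono}
0\preceq H_{k,c}\preceq H_{k,c'}\qquad\text{for } c\le c'\le\infty.
\end{equation}
For $c\ge1$, define positive numbers $\rho_{k,c}$ by
\[
\prod_{j=1}^c\left(1-\frac{z^2}{j^2}\right)^{-1}=:\sum_{k\ge0}\rho_{k,c}\frac{z^{2k}}{(2k)!}.
\]
For $c=\infty$ this product is $\frac{\pi z}{\sin(\pi z)}$, which is the value of $\frac{xe^{x/2}}{e^x-1}=\sum_{\ell}B_\ell(\frac12)\frac{x^\ell}{\ell!}$ at $x=2\pi iz$. Thus
\begin{equation}\label{E:rho}
\lim_{c\to\infty}\rho_{k,c}=\rho_{k,\infty}=(-1)^k(2\pi)^{2k}B_{2k}\left(\frac12\right).
\end{equation}

\begin{lemma}\label{L:H}
For $1\le c\le\infty$, the series $H_{k,c}(q)$ converges for $|q|<1$, and $H_{k,c}(e^{-t})\sim\rho_{k,c}\,t^{-2k}$ as $t\to0^+$.
\end{lemma}

\begin{proof}
With $(z,q)$ replaced by $(tz,e^{-t})$, the product in \eqref{E:H} becomes
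\[
\prod_{j=1}^c\left(1-\frac{\sinh^2(tz/2)}{\sinh^2(tj/2)}\right)^{-1}.
\]
For $|z|\le\frac12$ and $t>0$ we have $|\sinh(tz/2)|\le\sinh(t/4)\le\frac1{2j}\sinh(tj/2)$, so the $j$-th quotient has modulus at most $\frac1{4j^2}$. Hence the product converges, and by positivity so does its expansion \eqref{E:H}. As $t\to0^+$, the $j$-th quotient tends to $z^2/j^2$, so the product tends to $\prod_{j\le c}(1-z^2/j^2)^{-1}$ uniformly for $|z|\le\frac12$. Its Taylor coefficients therefore converge as well.
\end{proof}

\section{Unimodal sequences}\label{S:unimodal}

Set $A_c:=(q)_c^{-2}$. The following proposition serves for both $U$ and $V$. It shows that the normalized moments do not depend on how the peaks are weighted.

\begin{proposition}\label{P:moments}
Suppose that the power series $F_c(q)$ satisfy $0\preceq F_c\preceq q^cA_c$ for $c\in\N_0$, and write
\[
\sum_{c\ge0}F_c(q)\frac{(q)_c^2}{(\zeta q,\zeta^{-1}q)_c}=:\sum_{m,n}f(m,n)\zeta^mq^n,\qquad f_k(n):=\sum_{m\in\Z}m^kf(m,n).
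\]
If $f_0(n)\sim\delta\,p_2(n)$ for some $\delta>0$, then for each $k\in\N_0$,
\[
f_{2k}(n)\sim(-1)^kB_{2k}\left(\frac12\right)(12n)^k\,\delta\,p_2(n).
\]
\end{proposition}

\begin{proof}
Setting $\zeta=e^z$ shows that $\sum_nf_{2k}(n)q^n=\sum_cF_cH_{k,c}$. For fixed $M\in\N$, it follows from \eqref{E:mono} that
\[
H_{k,M}\sum_{c\ge M}F_c\ \preceq\ \sum_{n\ge0}f_{2k}(n)q^n\ \preceq\ H_{k,\infty}\sum_{c\ge0}F_c.
\]
Since $[q^n]F_c\le(n+1)^{2c}$, the $n$-th coefficients of $\sum_{c\ge M}F_c$ and $\sum_{c\ge0}F_c$ are both asymptotic to $\delta\,p_2(n)$. We apply Lemmas \ref{L:conv} and \ref{L:H} on both sides, with $t_n=\pi/\sqrt{3n}$, and obtain
\[
\rho_{k,M}\le\liminf_{n\to\infty}\frac{t_n^{2k}f_{2k}(n)}{\delta\,p_2(n)}\le\limsup_{n\to\infty}\frac{t_n^{2k}f_{2k}(n)}{\delta\,p_2(n)}\le\rho_{k,\infty}.
\]
Now let $M\to\infty$, and use \eqref{E:rho} and $(2\pi/t_n)^2=12n$.
\end{proof}

It remains to count the sequences.

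\begin{proof}[Proof of Theorem \ref{T:main} {\rm(1)}]
Put $A_{-1}:=0$, so that $A_{c-1}=(1-q^c)^2A_c$ for all $c\ge0$. Summing $A_c-A_{c-1}=(2q^c-q^{2c})A_c$ over $c$ gives
\begin{equation}\label{E:Utel}
2U(1;q)=\frac1{(q)_\infty^2}+W,\qquad\text{where } W:=\sum_{c\ge0}q^{2c}A_c.
\end{equation}
We have $q^cA_c\preceq A_c$, because $(1-q^c)A_c\succeq0$. Hence $q^cA_c\preceq A_c-A_{c-1}$, and
\[
0\preceq W\preceq\sum_{c\ge0}q^c(A_c-A_{c-1})=(1-q)U(1;q).
\]
By \eqref{E:Utel}, this says that $0\le2u(n)-p_2(n)\le u(n)-u(n-1)$. Consequently
\[
p_2(n)\le2u(n)\le u(n)+u(n+1)\le p_2(n+1),
\]
so that
\begin{equation}\label{E:W}
u(n)\sim\tfrac12p_2(n)\qquad\text{and}\qquad[q^n]W=o(p_2(n)).
\end{equation}
The claim follows from \eqref{E:HR} and Proposition \ref{P:moments}, with $F_c=q^cA_c$ and $\delta=\frac12$.
\end{proof}

\section{Durfee unimodal sequences}\label{S:Durfee}

The same telescoping applies to $V$, and its error term is controlled by the series $W$ above.

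\begin{proof}[Proof of Theorem \ref{T:main} {\rm(2)}]
Set $T_{-1}:=0$ and, for $c\ge0$,
\[
T_c:=\frac{\left(q^{c+1}\right)_c}{(q)_c^2}=\qbinom{2c}{c}\frac1{(q)_c}.
\]
The Gaussian binomial coefficient counts the partitions that fit in a $c\times c$ box. Thus $T_c$ counts the pairs of partitions with parts at most $c$ in which the first has at most $c$ parts. It follows that $0\preceq T_{c-1}\preceq T_c\preceq A_c$, and that $T_c\to(q)_\infty^{-2}$ coefficientwise. By \eqref{E:V}, the series $V(\zeta;q)$ has the shape required in Proposition \ref{P:moments}, with $F_c=q^cT_c$. So by \eqref{E:HR} it suffices to show that $v(n)\sim\frac13p_2(n)$.

The definition gives $(1-q^c)^2T_c=(1+q^c)(1-q^{2c-1})T_{c-1}$, that is,
\[
T_c-T_{c-1}=\left(2q^c-q^{2c}\right)T_c+\left(q^c-q^{2c-1}-q^{3c-1}\right)T_{c-1}.
\]
Summing over $c\ge0$ yields
\[
(2+q)V(1;q)=\frac1{(q)_\infty^2}+\sum_{c\ge0}\left(q^{2c}+q^{2c+1}+q^{3c+2}\right)T_c.
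\]
Since $T_c\preceq A_c$ and $q^cA_c\preceq A_c$, the last sum lies between $0$ and $(1+q+q^2)W$ in the order $\preceq$. Hence $2v(n)+v(n-1)\sim p_2(n)$ by \eqref{E:W}. Finally, $v(n)$ is weakly increasing, as $(1-q)V(1;q)=\sum_cq^c(T_c-T_{c-1})\succeq0$. Therefore
\[
2v(n)+v(n-1)\le3v(n)\le2v(n+1)+v(n),
\]
and so $3v(n)\sim p_2(n)$.
\end{proof}

\begin{remark}
For completeness we recall why \eqref{E:V}, which is taken from \cite{KL}, holds. Fix the peak $c$ and split the partition formed by the $a_j$ along its Durfee square. The parts other than the peak are then generated by
\[
\sum_{d=0}^c\qbinom cd\frac{\zeta^{-d}q^{d^2}}{(\zeta^{-1}q)_d(\zeta q)_{c-d}}
=\frac1{(\zeta q)_c}\sum_{d=0}^c\frac{(q^{-c},\zeta^{-1}q^{-c})_d}{(q,\zeta^{-1}q)_d}q^{(2c+1)d}
=\frac{\left(q^{c+1}\right)_c}{(\zeta q,\zeta^{-1}q)_c}.
\]
The last step is the $q$-Chu--Vandermonde sum $\sum_d\frac{(q^{-c},a)_d}{(q,b)_d}\left(\frac{bq^c}a\right)^d=\frac{(b/a)_c}{(b)_c}$ \cite[(II.7)]{GR}.
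\end{remark}

\section{Semi-strict unimodal sequences}\label{S:semi}

The strict side of a semi-strict sequence has only $O(\sqrt n)$ parts, so the rank is governed by the length of the other side. We first study this length for overpartitions. Let $\overline{\mathcal P}(n)$ be the set of pairs of partitions $(\alpha,\lambda)$ of total size $n$ in which $\alpha$ has distinct parts, so that $|\overline{\mathcal P}(n)|=\overline p(n)$. With $\ell(\lambda)$ the number of parts of $\lambda$, put
\[
\overline p_k(n):=\sum_{(\alpha,\lambda)\in\overline{\mathcal P}(n)}\ell(\lambda)^k,\qquad L_n:=\frac{\sqrt n\log(n)}\pi.
\]

\begin{lemma}\label{L:over}
For each $k\in\N_0$, we have $\overline p_k(n)\sim L_n^k\,\overline p(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We have $\sum_n\overline p_k(n)q^n=\frac{(-q)_\infty}{(q)_\infty}G_k(q)$, where the series $G_k\succeq0$ are defined by
\[
K(z;q):=\frac{(q)_\infty}{(e^zq)_\infty}=\prod_{j\ge1}\left(1-\frac{(e^z-1)q^j}{1-q^j}\right)^{-1}=:\sum_{k\ge0}G_k(q)\frac{z^k}{k!}.
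\]
For $q=e^{-t}$, set $y_j:=\frac{q^j}{1-q^j}=\frac1{e^{jt}-1}\le\frac1{jt}$. The $y_j$ decrease, so as $t\to0^+$,
\[
Y:=\sum_{j\ge1}y_j=\int_1^\infty\frac{dx}{e^{xt}-1}+O(y_1)=-\frac{\log(1-e^{-t})}t+O\left(\frac1t\right)\sim\frac1t\log\left(\frac1t\right).
\]
Uniformly for $|z|\le1$ we have $(e^{z/Y}-1)y_j\ll\frac1{jtY}$, where $tY\to\infty$. Thus the product $K(z/Y;e^{-t})$ converges for small $t$, as does its expansion by positivity, and
\[
\log K\left(\frac zY;e^{-t}\right)=\left(e^{z/Y}-1\right)Y+O\left(\frac1{(tY)^2}\right)=z+o(1).
\]
Comparing the Taylor coefficients of $K(z/Y;e^{-t})$ and $e^z$ gives $G_k(e^{-t})\sim Y^k$. The claim now follows from \eqref{E:HR} and Lemma \ref{L:conv}, since $Y\sim L_n$ at $t_n=\frac\pi{2\sqrt n}$.
\end{proof}

We transfer this to $\mathcal{DM}(n)$ by way of the absolute moments $\dm_k^+(n):=\sum_m|m|^k\dm(m,n)$.

\begin{proof}[Proof of Theorem \ref{T:main} {\rm(3)}]
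For $n\ge1$ there is a bijection
\[
\overline{\mathcal P}(n)\longrightarrow\mathcal{DM}(n)\sqcup\mathcal{DM}(n+1).
\]
Given $(\alpha,\lambda)$, write down $\alpha$ in increasing order and then $\lambda$ in decreasing order. Let $\alpha_1$ and $\lambda_1$ be the largest parts, taken to be $0$ for an empty partition. If $\alpha_1>\lambda_1$, then the result lies in $\mathcal{DM}(n)$. Otherwise, add one to the first part of $\lambda$ to obtain an element of $\mathcal{DM}(n+1)$. The inverse assigns the peak to $\alpha$ in the first case, and lowers it by one and assigns it to $\lambda$ in the second.

The image $\sigma$ of $(\alpha,\lambda)$ has rank $\ell(\lambda)-\ell(\alpha)\pm1$, and $\ell(\alpha)\le\sqrt{2n}$ because the parts of $\alpha$ are distinct. Hence $|\rank(\sigma)|=\ell(\lambda)+O(\sqrt n)$. Since $\sqrt n=o(L_n)$, the binomial theorem and Lemma \ref{L:over} give
\begin{equation}\label{E:sum}
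\dm_k^+(n)+\dm_k^+(n+1)=\overline p_k(n)+O\Bigg(\sum_{j=0}^{k-1}n^{\frac{k-j}2}\,\overline p_j(n)\Bigg)\sim L_n^k\,\overline p(n).
\end{equation}
Raising the peak by one is a rank-preserving injection $\mathcal{DM}(n)\to\mathcal{DM}(n+1)$, so $\dm_k^+(n)$ is weakly increasing in $n$. Thus $2\,\dm_k^+(n)$ lies between the values of the left side of \eqref{E:sum} at $n-1$ and at $n$, and by \eqref{E:HR},
\[
\dm_k^+(n)\sim\frac12L_n^k\,\overline p(n)\sim\frac1{16\pi^k}\log(n)^kn^{\frac k2-1}e^{\pi\sqrt n}.
\]
This settles the case of even $k$. For odd $k$, note that the rank of every element of $\mathcal{DM}(n)$ is at least $-\sqrt{2n}$. Therefore
\[
0\le\dm_k^+(n)-\dm_k(n)\le2(2n)^{\frac k2}\dm(n)=o\left(L_n^k\,\overline p(n)\right),
\]
which completes the proof.
\end{proof}

\begin{remark}
The equality $\overline p(n)=\dm(n)+\dm(n+1)$ given by the bijection is the case $\zeta=1$ of the $q$-series identity used in \cite[Section 6]{BJM}, where the device of raising the peak also appears. As the rank can be negative, that device does not by itself show that $\dm_k(n)$ is monotone for odd $k$. This is why we passed through $\dm_k^+(n)$.
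\end{remark}

\end{document}
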